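\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{lmodern}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sU}{\mathsf U}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\WAP}{WAP}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{definition}
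\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Veech type theorems for $q$-deformations and their Drinfel'd doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_q$, with $0<q\leq 1$, be the $q$-deformation of a connected compact simple Lie group with trivial center. Arano, de Laat and Wahl showed that completely bounded multipliers on $\Rep(K_q)$ converge at infinity. We prove that a bounded function on $\Irr(K_q)$ converges at infinity if and only if it is weakly almost periodic. This is the bi-invariant case of a quantum version of Veech's theorem: for every connected compact semisimple Lie group $K$, we determine all weakly almost periodic functions on the Drinfel'd double of $K_q$. We deduce a Howe-Moore theorem for arbitrary coefficients of bounded representations of the double on reflexive Banach spaces. We also show that, unlike the theorem on multipliers, our result depends on more than the representation category: it fails for the free orthogonal quantum groups of dimension at least three.
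\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected non-compact simple Lie group with finite center. By the theorem of Howe and Moore \cite{HM}, the coefficients of the unitary representations of $G$ lie in $C_0(G)\oplus\C$. Veech \cite{Veech} showed that weak compactness alone is responsible for this: the space of weakly almost periodic functions on $G$ is
\[
\WAP(G)=C_0(G)\oplus\C .
\]
He also treated semisimple groups. Other approaches are given in \cite{EN} and \cite{BG}, and Chou \cite{Chou} studied a similar phenomenon for motion groups.

A quantum analogue of the Howe-Moore theorem was found by Arano, de Laat and Wahl \cite[Theorem A]{ADW}. If $K$ is a connected compact simple Lie group with trivial center and $q\in(0,1]$, then every completely bounded multiplier on $\Rep(K_q)$, in the sense of Popa and Vaes \cite{PV}, has a limit at infinity. For $q=1$, this is a statement on central measures, which were studied by Ragozin \cite{Ragozin}. The role of $G$ is played here by the Drinfel'd double $D(K_q)$, which for $q<1$ is a quantization of the complexification of $K$ (see \cite{PW}, \cite{DFY}, \cite{VY}). Functions on the set $\Irr(K_q)$ of irreducible representations correspond to $K_q$-bi-invariant functions on $D(K_q)$. In comparison with Veech's theorem, the result of \cite{ADW} therefore has two additional hypotheses, namely complete boundedness and bi-invariance. In this article, we remove both.\\

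Let $\G$ be a compact quantum group. A bounded function $\omega:\Irr(\G)\to\C$ is a central element of $\ell^\infty(\widehat\G)$, and hence a functional on the Banach algebra $\ell^1(\widehat\G)$. As in \cite{DR} and \cite{Runde}, it is called weakly almost periodic if
\[
\lim_m\lim_n\omega(a_mb_n)=\lim_n\lim_m\omega(a_mb_n)
\]
for all bounded sequences in $\ell^1(\widehat\G)$ for which both sides exist. Completely bounded multipliers on $\Rep(K_q)$ have this property (see Section \ref{subsec:wap}). Our first result thus contains \cite[Theorem A]{ADW}, and its hypothesis is also necessary.

\begin{theoremA}\label{thm:A}
Let $K$ be a connected compact simple Lie group, and let $q\in(0,1]$. A bounded function $\omega:\Irr(K_q)\to\C$ is weakly almost periodic if and only if there is a function $c$ on the center $Z(K)$ such that
\[
\omega(\la)-\sum_{t\in Z(K)}c(t)t^\la\to0\qquad\text{as}\qquad\la\to\infty .
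\]
In particular, if $Z(K)$ is trivial, then $\omega$ is weakly almost periodic if and only if it has a limit at infinity.
\end{theoremA}

This follows from our main result, in which no invariance is assumed. Recall that $C_0(D(K_q))=c_0(\widehat{K_q})\ot C(K_q)$. We write $\C[Z(K)]$ for the span of $Z(K)$ in $\ell^\infty(\widehat{K_q})$.

\begin{theoremA}\label{thm:B}
Let $K$ be a connected compact simple Lie group. Then
\[
\WAP(D(K_q))=
\begin{cases}
C_0(D(K_q))\oplus\big(\C[Z(K)]\ot1\big)&\text{if }0<q<1,\\
C_0(D(K_q))\oplus\big(\C[Z(K)]\ot C(K)\big)&\text{if }q=1.
\end{cases}
\]
In particular, $\WAP(D(K_q))=C_0(D(K_q))\oplus\C$ if $q<1$ and $Z(K)$ is trivial.
\end{theoremA}

In Theorem \ref{thm:general}, we determine $\WAP(D(K_q))$ for every connected compact semisimple Lie group $K$. As far as we know, these results are new even for the quantum Lorentz group $D(\mathrm{SU}_q(2))$. They show that $\WAP(D(K_q))$ is a $C^*$-algebra, which is not clear from the definition (cf.~\cite{Daws}). We also obtain a Howe-Moore theorem that involves neither unitarity nor $K_q$-invariant vectors.

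\begin{corollaryA}\label{cor:C}
Let $K$ be a connected compact simple Lie group, let $q\in(0,1]$, and let $\Pi$ be a bounded non-degenerate representation of $L^1(D(K_q))$ on a reflexive Banach space. If $\Pi$ has no non-zero finite-dimensional subrepresentation, then all its coefficients lie in $C_0(D(K_q))$. If $q<1$ and $Z(K)$ is trivial, it suffices that $\Pi$ has no non-zero invariant vector.
\end{corollaryA}

The theorem on multipliers holds for every rigid $C^*$-tensor category with the fusion rules of $K$ \cite[Theorem 3.6]{ADW}. One may therefore ask whether Theorem \ref{thm:A} holds for every compact quantum group with these fusion rules. This is not the case. The free orthogonal quantum groups $O_F^+$ are all monoidally equivalent to some $\mathrm{SU}_q(2)$ with $0<|q|\leq1$, and for them we have a complete answer.

\begin{theoremA}\label{thm:D}
Let $N\geq2$, and let $F\in\mathrm{GL}(N,\C)$ satisfy $F\overline F=\pm1$. The conclusion of Theorem \ref{thm:A} for $K=\mathrm{SU}(2)$ holds with $O_F^+$ in place of $K_q$ if and only if $N=2$.
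\end{theoremA}

The proof in \cite{ADW} represents a multiplier by a measure on the conjugacy classes of $K$. A weakly almost periodic function need not come from a measure, so we take another route. We follow the classical scheme, which combines the Mautner phenomenon with the Cartan decomposition (see e.g.~\cite{BG}). Contraction of unipotent subgroups is replaced by an estimate on Clebsch-Gordan coefficients (Proposition \ref{prop:contraction}). The usual argument with copies of $\mathrm{SL}(2)$ is replaced by a limiting argument in the infinite-dimensional representations of $C(\mathrm{SU}_q(2))$ (Lemma \ref{lem:root}). Frobenius reciprocity takes the place of the Cartan decomposition (Lemma \ref{lem:cartan}).

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:hm}, we study representations of the double. Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:C} are proved in Section \ref{sec:wap}, and Theorem \ref{thm:D} in Section \ref{sec:free}.

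\section{Preliminaries}\label{sec:prelim}

\subsection{$q$-deformations of compact semisimple Lie groups}
Our reference for this subsection is \cite{NT}. Let $K$ be a connected compact semisimple Lie group with complexified Lie algebra $\fg$, and let $q\in(0,1]$. Fix a maximal torus $T$, with character lattice $\Lambda$ and root lattice $Q$, and fix simple roots $\al_i$, $i\in I$. Let $\Lambda_+$ be the set of dominant elements of $\Lambda$, and $\rho$ the half-sum of the positive roots. We give $\fa=\Lambda\ot\mathbb R$ the invariant inner product for which the short roots of each simple factor have square length $2$.

For $q=1$, put $\cU=U(\fg)$. For $q<1$, let $\cU=U_q(\fg)$ be the Hopf $*$-algebra with generators $E_i,F_i,K_i^{\pm1}$, with the conventions of \cite{NT} and \cite{ADW}. Writing $q_i=q^{(\al_i,\al_i)/2}$, we have
\[
K_iE_i=q_i^2E_iK_i,\qquad [E_i,F_i]=\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad K_i^*=K_i,\qquad E_i^*=F_iK_i,
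\]
\begin{equation}\label{eq:coproduct}
\hat\Delta(K_i)=K_i\ot K_i,\qquad\hat\Delta(G)=G\ot1+K_i\ot G\quad\text{for }G\in\{E_i,E_i^*\}.
\end{equation}
We put $[n]_q=(q^n-q^{-n})/(q-q^{-1})$.

By a module, we mean a finite-dimensional unitary $\cU$-module of type 1 with weights in $\Lambda$. On vectors of weight $\mu$, the element $K_i$ acts by $q^{(\mu,\al_i)}$, and we let $H\in\fa$ act by $(\mu,H)$. Let $V(\la)$ be the irreducible module with highest weight $\la\in\Lambda_+$, and let $v_\la$ be a highest weight unit vector. We write $V(\la)_{\leq d}$ for the sum of the weight spaces of weight $\la-\beta$, where $\beta$ is a sum of at most $d$ simple roots.

A component is a connected component $J\subset I$ of the Dynkin diagram. For a union $S$ of components, $\fa_S$, $Q_S$, $\fg_S$ and $\cU_S$ denote the corresponding parts of $\fa$, $Q$, $\fg$ and $\cU$, and $\mu^S$ is the orthogonal projection of $\mu\in\fa$ onto $\fa_S$. As a module over $\cU=\cU_S\ot\cU_{I\setminus S}$, we have
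\begin{equation}\label{eq:outer}
V(\la)=V(\la^S)\ot V(\la^{I\setminus S}).
\end{equation}

The Hopf $*$-algebra $\cO=\cO(K_q)$ is spanned by the coefficients $u_{w,v}:x\mapsto\langle xv,w\rangle$ of modules, and $u_{w,v}u_{w',v'}=u_{w\ot w',v\ot v'}$. Given an orthonormal basis $(e_k)$ of weight vectors of a module, we put $u_{kl}=u_{e_k,e_l}$. The matrix $(u_{kl})$ is unitary. The algebra $\cO$ is graded by $\deg u_{w,v}=\wt(w)-\wt(v)$. Since $K_q$ is coamenable, the universal and reduced $C^*$-completions of $\cO$ coincide, and we denote them by $C(K_q)$.

The algebraic dual of $\cO$ is the algebra $\cO'=\prod_\la B(V(\la))$. It contains $T$, $C(K_q)^*$, the image of $\cU$, and the algebras $c_c\subset c_0\subset\ell^\infty$ of functions on $\widehat{K_q}$. The minimal central projections are denoted by $p_\la$, and the letter $p$ always stands for a finite sum of them. The space $c_c$ is dense in the predual of $L^\infty(K_q)$.

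The Banach algebra $A=\ell^1(\widehat{K_q})$ is the predual of $\ell^\infty$. It contains $\cO$ as a dense subalgebra, and norms of elements of $\cO$ are taken in $A$. For every module, $\|u_{w,v}\|\leq\|w\|\|v\|$. The unitary antipode $R$ is given by $R(u_{w,v})=u_{\bar v,\bar w}$, where $v\mapsto\bar v$ is the weight-reversing anti-unitary onto the conjugate module. Thus $R$ is an isometric, degree-preserving, involutive anti-automorphism. It agrees with the antipode in degree $0$, so $R(u_{v,v})=u_{v,v}^*$ for weight vectors $v$.

\subsection{Weakly almost periodic functionals}\label{subsec:wap}
Let $B$ be a Banach algebra. For $x\in B^*$ and $b,b'\in B$, put $(b\cdot x)(b')=x(b'b)$ and $(x\cdot b)(b')=x(bb')$. The functional $x$ is weakly almost periodic if $b\mapsto b\cdot x$ is a weakly compact operator. By the theorems of Gantmacher and Grothendieck, this is equivalent to weak compactness of $b\mapsto x\cdot b$, and also to the double limit condition from the introduction. These functionals form a closed sub-bimodule of $B^*$. They include the coefficients of bounded representations on reflexive spaces, and they pull back along bounded homomorphisms. For a locally compact quantum group $\G$ and $B=L^1(\G)$, the resulting space is denoted by $\WAP(\G)\subset L^\infty(\G)$ (see \cite{Runde}).

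By \cite[Proposition 6.1]{PV}, a completely bounded multiplier $\omega$ on $\Rep(K_q)$ gives a bounded map on $C(K_q)$ that multiplies the coefficients of $V(\la)$ by $\omega(\la)$. Composing with the counit $\varepsilon$ shows that $\omega\in C(K_q)^*$. Every element of $C(K_q)^*$ is a coefficient of a contractive representation of $A$ on a Hilbert space, and so it lies in $\WAP(\widehat{K_q})$.

\subsection{The Drinfel'd double}
Let $W\in\ell^\infty\,\bar\ot\,L^\infty(K_q)$ be the direct sum of the unitaries $(u_{kl})$ of all $V(\la)$. The Drinfel'd double $\D=D(K_q)$ is the locally compact quantum group given by
\[
L^\infty(\D)=\ell^\infty\,\bar\ot\,L^\infty(K_q),\qquad\Delta_\D(m\ot c)=W_{32}\,\hat\Delta(m)_{13}\,\Delta^{\mathrm{op}}(c)_{24}\,W_{32}^*,
\]
and $C_0(\D)=c_0\ot C(K_q)$; see \cite{PW}, \cite{VY}. Some authors use the opposite comultiplication, which does not affect $\WAP(\D)$. The Banach algebra $C_0(\D)^*$ contains $L^1(\D)$ as a closed ideal. For $a\in A$ and $\phi,\psi\in C(K_q)^*$, its product satisfies
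\begin{equation}\label{eq:product}
(a\ot\phi)(u_{kl}\ot\psi)=\sum_{i,j}au_{ij}\ot\big(\psi*\phi(u_{ki}\,\cdot\,u_{lj}^*)\big),
\end{equation}
where $*$ is the product of $\cO'$. By coamenability, there are states $\psi_n\in c_c$ that converge to $\varepsilon$ pointwise on $\cO$. Testing on $\cO\ot c_c$ by means of \eqref{eq:product}, we see that $f_n=1\ot\psi_n$ is a contractive two-sided approximate identity of $L^1(\D)$.

\subsection{Representations on Banach spaces}
A representation of $\D$ on a Banach space $\cE$ is a bounded homomorphism $\Pi:L^1(\D)\to B(\cE)$ such that $\Pi(L^1(\D))\cE$ has dense span. Its coefficients $x_{\xi,\eta}\in L^\infty(\D)$ are defined by $x_{\xi,\eta}(f)=\eta(\Pi(f)\xi)$ for $\xi\in\cE$ and $\eta\in\cE^*$. A vector $\xi$ is invariant if $\Pi(f)\xi=f(1)\xi$ for all $f$.

Using $(f_n)$, we extend $\Pi$ to $C_0(\D)^*$, and we put
\[
\pi(a)=\Pi(a\ot\varepsilon),\qquad\theta(\phi)=\Pi(1\ot\phi).
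\]
Then $\pi$ is a bounded unital homomorphism on $A$, the map $\theta$ is a bounded unital \emph{anti}-homomorphism on $C(K_q)^*$, and $\Pi(a\ot\phi)=\pi(a)\theta(\phi)$. From \eqref{eq:product} and the unitarity of $(u_{kl})$, we get
\begin{equation}\label{eq:YD}
\sum_j\pi(u_{jl})\,\theta\big(\phi(u_{kj}\,\cdot\,)\big)=\sum_j\theta\big(\phi(\,\cdot\,u_{jl})\big)\,\pi(u_{kj}).
\end{equation}

We call $\xi\in\cE$ finite if $\theta(p)\xi=\xi$ for some $p$, and we call $\eta\in\cE^*$ finite if $\eta\circ\theta(p)=\eta$ for some $p$. Since $\theta(\psi_n)\to1$ strongly, the space $\cE_\fin$ of finite vectors is dense, and the finite functionals separate points. By density, $\theta(\phi_n)\to\theta(\phi)$ strongly whenever $(\phi_n)$ is bounded and converges to $\phi$ pointwise on $\cO$.

By \eqref{eq:product}, the space $\cE_\fin$ is invariant under $\pi(\cO)$. On this space, we define $\theta(x)$ for every $x\in\cO'$ by $\theta(x)\xi=\theta(xp)\xi$ for large $p$. For a module $V$, let $\sU_V=(\pi(u_{kl}))_{k,l}$, which is an invertible operator on $V\ot\cE$. Applying \eqref{eq:YD} to $\phi=xp$ gives
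\begin{equation}\label{eq:YD2}
x_{(1)}\,\sU_V\,\theta(x_{(2)})=\theta(x_{(1)})\,\sU_V\,x_{(2)}\qquad\text{on }V\ot\cE_\fin
\end{equation}
for $x\in\cU$. Here we use Sweedler's notation, elements of $\cU$ act on $V$, and $\theta$ acts on the second leg. For $t\in T$, and for all $t\in K$ if $q=1$, we similarly have
\begin{equation}\label{eq:covariance}
\theta(t)\,\sU_V\,\theta(t)^{-1}=t\,\sU_V\,t^{-1}\qquad\text{on }V\ot\cE.
\end{equation}

\section{The Howe-Moore property for Drinfel'd doubles}\label{sec:hm}

\begin{definition}
A representation of $\D$ on $\cE$ is weakly almost periodic if the set $\{\pi(a)\xi\mid a\in A,\ \|a\|\leq1\}$ is relatively weakly compact for every $\xi\in\cE$.
\end{definition}

This holds automatically if $\cE$ is reflexive. Throughout this section, we fix such a representation and a component $J$. If $K$ is simple, then $J=I$. Consider the closed subspace
\[
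\cE_J=\{\xi\in\cE\mid\sU_V(xv\ot\xi)=x\,\sU_V(v\ot\xi)\text{ for all modules }V,\ v\in V,\ x\in\cU_J\}.
\]
Our aim is to show that $\cE_J$ is a subrepresentation and has an invariant complement on which coefficients decay.

For $H\in\fa$, let $\cI_H$ be the ideal of $\cO$ generated by the homogeneous elements $c$ with $(\deg c,H)\neq0$. If $a$ is homogeneous and $c$ is such a generator, then either $a$ is a generator, or both $ac$ and $ca$ are. Hence these elements also generate $\cI_H$ as a left ideal and as a right ideal. Vectors annihilated by $\pi(\cI_H)$ play the role of vectors fixed by a unipotent radical.

The next result is our substitute for contraction. For related asymptotics of Clebsch-Gordan coefficients, see \cite{BGN}.

\begin{proposition}\label{prop:contraction}
Let $\la_n\in\Lambda_+$ satisfy $|\la_n^J|\to\infty$ and $\la_n^J/|\la_n^J|\to H$. Let $d\geq0$, let $v_n,w_n\in V(\la_n)_{\leq d}$ be bounded sequences, and put $c_n=u_{w_n,v_n}$. Then $\|c_nb\|\to0$ and $\|bR(c_n)\|\to0$ for all $b\in\cI_H$.
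\end{proposition}

\begin{proof}
The second assertion follows from the first by applying $R$. For the first, we may assume that $b=u_{y,x}$, where $x,y$ are weight vectors in some $V(\tau)$ and $(\wt(y)-\wt(x),H)\neq0$. Write $\la=\la_n$. All constants below are independent of $n$.

Let $\cH\subset V(\la)\ot V(\tau)$ be the sum of the weight spaces of weight $\la+\tau-\beta$, where $\beta$ is a sum of at most $d'$ simple roots. We choose $d'$, depending only on $d$ and $\tau$, such that
\[
V(\la)_{\leq d}\ot V(\tau)\subset\cH\subset V(\la)_{\leq d'}\ot V(\tau).
\]
For a weight $\mu$ of $V(\tau)$, let $r_\mu\in B(\cH)$ be the projection onto the vectors whose second leg has weight $\mu$, and let $p'_\mu=p_{\la+\mu}|_\cH$. Each of the families $(r_\mu)$ and $(p'_\mu)$ consists of orthogonal projections with sum $1$. We claim that
\begin{equation}\label{eq:claim}
\|p'_\nu r_\mu\|\to0\quad\text{as }n\to\infty,\qquad\text{whenever }(\nu-\mu,H)\neq0.
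\end{equation}
This suffices, because
\[
\|c_nb\|=\|u_{w_n\ot y,\,v_n\ot x}\|\leq\sum_\nu\|p'_\nu(w_n\ot y)\|\,\|p'_\nu(v_n\ot x)\|,
\]
and by \eqref{eq:claim}, each term has a factor tending to $0$. To prove the claim, we compare the operators
\[
M=\sum_\mu(\la^J,\mu)\,r_\mu\qquad\text{and}\qquad M'=\sum_\nu(\la^J,\nu)\,p'_\nu.
\]
Let $\gamma(\mu)=(\mu^J,\mu+2\rho)$, and note that $\gamma(\la+\nu)-\gamma(\la)-\gamma(\tau)=2(\la^J,\nu)+O(1)$.

Suppose that $q<1$. We use two standard facts on the braiding $\sigma:V(\la)\ot V(\tau)\to V(\tau)\ot V(\la)$ of $\cU_J$-modules (see \cite[Chapter 7]{Jantzen} and \cite[Section 2.6]{NT}). First, on weight vectors,
\[
\sigma(v\ot v')=q^{-(\wt(v)^J,\wt(v'))}\,\Theta(v'\ot v),\qquad\Theta=1+\sum_{\beta>0}\Theta_\beta,
\]
where $\Theta_\beta$ is a fixed linear combination of tensors $F_{i_1}\cdots F_{i_k}\ot E_{j_1}\cdots E_{j_k}$ of weight $(-\beta,\beta)$. Second, $\sigma^*\sigma$ acts on the range of $p_{\la+\nu}$ by the scalar $q^{\gamma(\la)+\gamma(\tau)-\gamma(\la+\nu)}$.

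Put $s=q_j$. On the vector of weight $m-2k$ in the $(m+1)$-dimensional irreducible $U_s(\mathfrak{sl}_2)$-module, $E_j^*E_j$ acts by
\begin{equation}\label{eq:string}
s^{m-2k+2}[k]_s[m-k+1]_s\leq\frac{s^{2-k}[k]_s}{1-s^2}.
\end{equation}
Only $k\leq d'$ occurs in $V(\la)_{\leq d'}$, so the $E_j$ are uniformly bounded on these spaces. Hence $\Theta-1$ is uniformly bounded on the flip of $\cH$, where it satisfies $(\Theta-1)^{d'+1}=0$. It follows that $\Theta^{-1}$ is uniformly bounded there as well. The two facts now show that for $\zeta\in\cH$, both $\|q^{-M}\zeta\|$ and $\|q^{-M'}\zeta\|$ are comparable to $\|\sigma\zeta\|$. Therefore $q^{-M'}q^M$ and $q^{-M}q^{M'}$ are bounded by a constant $C$. Considering $p'_\nu q^{-M'}q^Mr_\mu$ and $r_\mu q^{-M}q^{M'}p'_\nu$, we obtain
\[
\|p'_\nu r_\mu\|\leq Cq^{|(\la^J,\nu-\mu)|},
\]
which implies \eqref{eq:claim}.

Suppose that $q=1$. The Casimir tensor $\sum_kh_k\ot h_k+\sum_\al X_\al\ot X_{-\al}$ of $\fg_J$ acts on the range of $p_{\la+\nu}$ by $\frac12(\gamma(\la+\nu)-\gamma(\la)-\gamma(\tau))$, so it equals $M'+O(1)$ on $\cH$. Its Cartan part equals $M+O(1)$. In an $\mathfrak{sl}_2$-string as above, the squared norms of the raising and lowering operators are $k(m-k+1)$ and $(k+1)(m-k)$. Here $k\leq d'$ and $m=O(|\la^J|)$, so each root vector $X_\al$ has norm $O(|\la^J|^{1/2})$ on $V(\la)_{\leq d'}$. Thus
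\[
|(\la^J,\nu-\mu)|\,\|p'_\nu r_\mu\|=\|p'_\nu(M'-M)r_\mu\|=O(|\la^J|^{1/2}),
\]
and \eqref{eq:claim} follows again.
\end{proof}

\begin{lemma}\label{lem:projection}
Let $H\in\fa_J$ be a dominant unit vector. There is a bounded projection $P_H$ with range $\cF_H=\{\xi\in\cE\mid\pi(\cI_H)\xi=0\}$ whose kernel is the closed span of $\pi(\cI_H)\cE$. It lies in the weak operator closure of $\pi(A)$, and it commutes with $\pi(A)$ and $\theta(T)$.
\end{lemma}

\begin{proof}
Choose dominant $\la_n\in Q_J$ with $|\la_n|\to\infty$ and $\la_n/|\la_n|\to H$, such that $(\la_n,\al_j)=0$ whenever $(H,\al_j)=0$. Then $(\mu,H)<(\la_n,H)$ for every weight $\mu\neq\la_n$ of $V(\la_n)$. Take a basis of $V(\la_n)$ with $e_1=v_{\la_n}$, and put $b_n=u_{11}^*u_{11}=R(u_{11})u_{11}$. We have $\|b_n\|\leq1$ and
\[
1-b_n=\sum_{k\neq1}u_{k1}^*u_{k1}\in\cI_H.
\]
Moreover, $b_nb\to0$ and $bb_n\to0$ for $b\in\cI_H$, by Proposition \ref{prop:contraction}.

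Let $P_H\xi$ be the weak limit of $\pi(b_n)\xi$ along a fixed free ultrafilter. Then $\pi(\cI_H)P_H=0=P_H\pi(\cI_H)$, the operator $P_H$ is the identity on $\cF_H$, and $1-P_H$ maps into the closed span of $\pi(\cI_H)\cE$. So $P_H$ is a projection with the stated range and kernel. Both are invariant under $\pi(A)$, and by \eqref{eq:covariance} also under $\theta(T)$.
\end{proof}

Next, we show that $\cF_H=\cE_J$. For $q<1$, the idea is to compress \eqref{eq:YD2} by $P_H$ for $x=E_i$ and $x=E_i^*$. This requires an approximation, since $\theta(x)$ is unbounded and $\cF_H$ is not yet known to contain non-zero finite vectors.

\begin{lemma}\label{lem:root}
Let $q<1$, let $H$ be as in Lemma \ref{lem:projection}, and let $i\in J$. Suppose that $\pi(\cI_{H'})\cF_H=0$ for some $H'\in\fa$ with $(H',\al_i)\neq0$. Then for every module $V$, the operator $\sU_V$ commutes with $E_i$, $E_i^*$ and $K_i$ on $V\ot\cF_H$. Moreover, the circle $\al_i^\vee(\mathbb T)\subset T$ acts trivially on $\cF_H$.
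\end{lemma}

\begin{proof}
Put $s=q_i$. For $m\in\mathbb Z$, let $r_m=\int_{\mathbb T}z^{-m}\al_i^\vee(z)\,dz\in C(K_q)^*$. On a module, this is the projection onto the weights $\mu$ with $(\mu,\al_i^\vee)=m$. The space $\cF^\circ=\sum_m\theta(r_m)\cF_H$ is dense in $\cF_H$ and, by \eqref{eq:covariance}, invariant under $\pi(\cO)$. Let $\kappa=\sum_ms^m\theta(r_m)$, as an operator on $\cF^\circ$. We first prove that
\begin{equation}\label{eq:kappa}
G\,\sU_V=\kappa\,\sU_V\,G\quad\text{on }V\ot\cF^\circ,\qquad\text{for }G\in\{E_i,E_i^*\}.
\end{equation}

\emph{Step 1: approximation of $Gr_m$.} Restriction to the subalgebra generated by $E_i,F_i,K_i^{\pm1}$ gives a $*$-homomorphism $\cO\to\cO(\mathrm{SU}_s(2))$. Let $\left(\begin{smallmatrix}a&-sg^*\\ g&a^*\end{smallmatrix}\right)$ be the fundamental matrix of $\mathrm{SU}_s(2)$, with the highest weight first. The monomials $a^{(k)}g^l(g^*)^{l'}$, where $k\in\mathbb Z$ and $l,l'\geq0$, form a basis of $\cO(\mathrm{SU}_s(2))$. Here $a^{(k)}$ means $a^k$ for $k\geq0$ and $(a^*)^{-k}$ for $k<0$. The standard $*$-representations $\varrho_z$ on $\ell^2(\mathbb N)$, for $z\in\mathbb T$, are given by
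\[
\varrho_z(a)\delta_n=\sqrt{1-s^{2n}}\,\delta_{n-1},\qquad\varrho_z(g)\delta_n=zs^n\delta_n.
\]
We also view them as representations of $C(K_q)$. As $n\to\infty$,
\begin{equation}\label{eq:monomial}
\varrho_z\big(a^{(k)}g^l(g^*)^{l'}\big)\delta_n=(1+o(1))\,z^{l-l'}s^{n(l+l')}\,\delta_{n-k}.
\end{equation}
By \eqref{eq:coproduct}, the functional $E_i^*r_m$ vanishes on all basis elements except $a^{(m-1)}g$, and $E_ir_m$ vanishes on all except $a^{(m+1)}g^*$. Fix $m$ and $G$. By \eqref{eq:monomial}, there is a constant $C$ such that the functionals
\[
\phi_n(c)=Cs^{-n}\int_{\mathbb T}z^{\mp1}\langle\varrho_z(c)\delta_n,\delta_{n-m\pm1}\rangle\,dz
\]
converge to $Gr_m$ pointwise on $\cO$. The upper signs are used for $G=E_i^*$ and the lower signs for $G=E_i$. Each $\phi_n$ lies in $C(K_q)^*$.

Let $(e_k)$ be an orthonormal weight basis of $V$, put $m_k=(\wt(e_k),\al_i^\vee)$, and let $(G_{kl})$ be the matrix of $G$. For $k\neq l$, the element $u_{kl}$ vanishes on $T$, so its restriction only involves monomials containing $g$ or $g^*$. Hence $\|\varrho_z(u_{kl})\delta_n\|$ and $\|\varrho_z(u_{kl})^*\delta_n\|$ are $O(s^n)$, uniformly in $z$. It follows that $\phi_n(u_{kl}\,\cdot\,)$ and $\phi_n(\,\cdot\,u_{kl})$ are \emph{bounded} sequences in $C(K_q)^*$. By \eqref{eq:coproduct}, their pointwise limits are
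\begin{equation}\label{eq:limits}
\phi_n(u_{kl}\,\cdot\,)\to G_{kl}\,r_{m-m_l},\qquad\phi_n(\,\cdot\,u_{kl})\to G_{kl}\,s^{m-m_l}r_{m-m_l}\qquad(k\neq l).
\end{equation}

\emph{Step 2: proof of \eqref{eq:kappa}.} Put $h_k=(\wt(e_k),H')$. By assumption, $\pi(u_{kl})$ vanishes on $\cF_H$ unless $h_k=h_l$, whereas $G_{kl}=0$ if $h_k=h_l$. So for $h_k=h_l$, the $(k,l)$-entries of both sides of \eqref{eq:kappa} are zero.

Let $h_k\neq h_l$ and $\xi\in\cF^\circ$. As $P_H$ commutes with $\pi(A)$, formula \eqref{eq:YD} gives
\[
\sum_{j:\,h_j=h_l}\pi(u_{jl})P_H\theta\big(\phi_n(u_{kj}\,\cdot\,)\big)\xi=\sum_{j:\,h_j=h_k}P_H\theta\big(\phi_n(\,\cdot\,u_{jl})\big)\pi(u_{kj})\xi.
\]
We have $j\neq k$ on the left and $j\neq l$ on the right. We may therefore pass to the limit using \eqref{eq:limits}. Since $\cF_H$ is invariant under $\theta(T)$, we find
\[
\sum_jG_{kj}\,\pi(u_{jl})\theta(r_{m-m_j})\xi=\sum_js^{m-m_l}\theta(r_{m-m_l})\pi(u_{kj})\,G_{jl}\,\xi.
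\]
Summing over $m$ gives the $(k,l)$-entry of \eqref{eq:kappa}.

\emph{Step 3: elimination of $\kappa$.} By \eqref{eq:kappa}, we have $x\sU_V=\kappa^n\sU_Vx$ for every word $x$ of length $n$ in $E_i$ and $E_i^*$. The relations of $\cU$ give
\[
L:=(s-s^{-1})(E_iE_i^*-s^{-2}E_i^*E_i)=K_i^2-1,\qquad LE_i-s^4E_iL=(s^4-1)E_i.
\]
Thus $E_i$, and hence $E_i^*$, is also a linear combination of words of length $3$. It follows that $(\kappa^3-\kappa)\sU_VG=0$. Since $\kappa$ is diagonalizable with positive eigenvalues, we get $(\kappa-1)\sU_VG=0$.

So $\sU_V$ commutes with $E_i$ and $E_i^*$, and therefore with $K_i=(1+L)^{1/2}$. By density, this holds on $V\ot\cF_H$. Now \eqref{eq:covariance} shows that $\sU_V$ commutes with $\kappa$, so $\sU_V(G\ot(\kappa-1))=0$. Choosing $V$ on which $G\neq0$, and using that $\sU_V$ is invertible, we conclude that $\kappa=1$.
\end{proof}

\begin{proposition}\label{prop:mautner}
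For every dominant unit vector $H\in\fa_J$, we have $\cF_H=\cE_J$, and the projection $P_J:=P_H$ does not depend on $H$. Moreover,
\begin{equation}\label{eq:trivial}
\sU_{V(\mu)}=1\quad\text{on }V(\mu)\ot\cE_J,\qquad\text{for all dominant }\mu\in Q_J.
\end{equation}
If $q<1$, then $\al_j^\vee(\mathbb T)$ acts trivially on $\cE_J$ for all $j\in J$.
\end{proposition}

\begin{proof}
A vector $\xi$ lies in $\cF_H$ if and only if $\sU_V(Hv\ot\xi)=H\sU_V(v\ot\xi)$ for all $V$ and $v\in V$. In particular, $\cE_J\subset\cF_H$.

Let $q<1$. Lemma \ref{lem:root} applies with $H'=H$ to at least one $i\in J$. If its conclusion holds for $i$, then $\pi(\cI_{\al_i})\cF_H=0$, so the lemma applies with $H'=\al_i$ to the neighbours of $i$. As $J$ is connected, the conclusion holds for all $i\in J$. This gives $\cF_H=\cE_J$ and the last assertion.

Let $q=1$. For $t\in K$, put $P^t=\theta(t)^{-1}P_H\theta(t)$. By \eqref{eq:covariance}, these projections commute with $\pi(A)$ and lie in its weak operator closure, so they commute with each other. Also, $\sU_V$ commutes with $\Ad(t)H$ on $V\ot P^t\cE$. Let $r=\dim\fg_J$. By analyticity and simplicity of $\fg_J$, every neighbourhood of the identity contains $t_1,\dots,t_r$ such that the elements $\Ad(t_k)H$ span $\fg_J$. Then $P^{t_1}\cdots P^{t_r}$ maps into $\cE_J$. These products converge strongly to $P_H$ as the neighbourhood shrinks, so again $\cF_H=\cE_J$.

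The projections $P_H$ commute with each other by Lemma \ref{lem:projection}. As they have the same range, they coincide.

Finally, let $\mu\in Q_J$ be dominant. By Schur's lemma, $\sU_{V(\mu)}=1\ot z_\mu$ on $V(\mu)\ot\cE_J$, with $z_\mu$ invertible. Since $0$ is a weight of $V(\mu)$, we have $V(\nu)\subset V(\mu)\ot V(\nu)$ for sufficiently dominant $\nu\in Q_J$. Hence $z_\mu z_\nu=z_\nu$, and $z_\mu=1$.
\end{proof}

\begin{proposition}\label{prop:invariance}
The projection $P_J$ commutes with $\Pi$. If $q<1$, then $\theta(p_\nu)P_J=0$ unless $\nu^J=0$.
\end{proposition}

\begin{proof}
Write $P=P_J$. We already know that $P$ commutes with $\pi$. If $q=1$, then $\cE_J$ is invariant under $\theta(K)$ by \eqref{eq:covariance}. The commuting projections $P^t$ from the previous proof thus have the same range, and they all equal $P$. So $P$ commutes with $\theta$.

Let $q<1$. Take $\la_n=2n\rho^J$ and $H=\rho^J/|\rho^J|$, and let $(c_n)$ be any sequence as in Proposition \ref{prop:contraction}. Let $\xi\in\ker P$. Then $\pi(c_n)\xi\to0$, by the description of $\ker P$. The sequence $\pi(R(c_n))\xi$ is relatively weakly compact, and its weak cluster points lie in $\ker P\cap\cF_H=0$. So it tends to $0$ weakly.

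Fix $j\in J$, and put $s=q_j$. Let $v_n$ and $v_n'$ be highest and lowest weight unit vectors of the self-conjugate module $V(\la_n)$. By \eqref{eq:string}, the sequences $E_j^*v_n$ and $s^{2n}E_jv_n'$ are bounded. Using the previous paragraph on $\ker P$ and \eqref{eq:trivial} on $\cE_J$, we obtain the weak operator limits
\[
\pi(u_{v_n,v_n})\to P,\quad\pi(u_{v_n',v_n'})\to P,\quad\pi(u_{E_j^*v_n,v_n})\to0,\quad s^{2n}\pi(u_{v_n',E_jv_n'})\to0.
\]
For a weight vector $v$, the $(v,v)$-entry of \eqref{eq:YD2} for $x=E_j$ reads
\[
\pi(u_{E_j^*v,v})+q^{(\wt(v),\al_j)}\pi(u_{v,v})\theta(E_j)=\theta(E_j)\pi(u_{v,v})+\theta(K_j)\pi(u_{v,E_jv}).
\]
Fix $p$, multiply this identity by $\theta(p)$ on both sides, and put $C=\theta(p)P\theta(p)$. Taking $v=v_n$ and letting $n\to\infty$ gives $\theta(E_jp)C=0$. Taking $v=v_n'$, multiplying by $s^{2n}$ and letting $n\to\infty$ gives $C\theta(E_jp)=0$. In addition, $\theta(K_jp)C=C=C\theta(K_jp)$, because $\al_j^\vee(\mathbb T)$ commutes with $P$ and acts trivially on its range.

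In the finite-dimensional $C^*$-algebra $\cO'p$, consider the right ideal $\{x\mid\theta(x)C=0\}$ and the left ideal $\{x\mid C\theta(x)=0\}$. Both contain $E_jp$ and $(K_j-1)p$ for all $j\in J$. If $\nu^J\neq0$, then these elements have no common kernel in $V(\nu)$ for $p_\nu\leq p$, and neither have their adjoints. Indeed, a vector in such a kernel is a highest or lowest weight vector of weight zero for $\cU_J$. Hence both ideals contain every $p_\nu\leq p$ with $\nu^J\neq0$. As $p$ is arbitrary, this proves the second assertion. It also shows that $C$ commutes with $\theta(xp)$ for $x\in\cU_J$.

The algebra $\cU_{I\setminus J}$ acts trivially on $V(\la_n)$. By \eqref{eq:YD2}, the operator $\theta(x)$ therefore commutes with $\pi(u_{v_n,v_n})$ for $x\in\cU_{I\setminus J}$, and in the limit $\theta(xp)$ commutes with $C$. Since $\cU p=\cO'p$, we conclude that $\theta(p)[P,\theta(\phi)]\theta(p)=0$ for all $\phi\in C(K_q)^*$ and all $p$. Thus $P$ commutes with $\theta$.
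\end{proof}

It remains to pass from highest weight vectors to arbitrary vectors.

\begin{lemma}\label{lem:cartan}
Let $Y$ and $Y'$ be modules, and let $X:V(\la)\ot Y\to Y'\ot V(\la)$ be an intertwiner. Then $\|X\|\leq\dim_q(Y)\,\|X|_{v_\la\ot Y}\|$.
\end{lemma}

\begin{proof}
Let $r:\C\to\overline Y\ot Y$ and $\bar r:\C\to Y\ot\overline Y$ be a standard solution of the conjugate equations, so that $\|r\|\|\bar r\|=\dim_q(Y)$. The intertwiner $\widetilde X=(X\ot1)(1\ot\bar r)$ has the irreducible domain $V(\la)$, so it is a multiple of an isometry. Hence $\|\widetilde X\|=\|\widetilde Xv_\la\|\leq\|\bar r\|\,\|X|_{v_\la\ot Y}\|$. Now use that $X=(1\ot r^*)(\widetilde X\ot1)$.
\end{proof}

\begin{theorem}\label{thm:decay}
Let $\xi\in\ker P_J$ and $\eta\in\cE^*$ be finite. Then
\[
\sup\big\{|\eta(\pi(u_{w,v})\xi)|\ \big|\ v,w\in V(\la),\ \|v\|=\|w\|=1\big\}\to0\qquad\text{as}\qquad|\la^J|\to\infty.
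\]
\end{theorem}

\begin{proof}
Let $\cU$ act on $\cE_\fin$ from the left by $\theta'=\theta\circ\hat S^{-1}$, where $\hat S$ is the antipode. Since $\theta'$ is the convolution inverse of $\theta$, formula \eqref{eq:YD2} implies that
\begin{equation}\label{eq:halfbraiding}
\sU_V\big(x_{(1)}\ot\theta'(x_{(2)})\big)=\big(x_{(2)}\ot\theta'(x_{(1)})\big)\sU_V.
\end{equation}
Let $Y=\theta(\cU)\xi$, which lies in $\ker P_J$ by Proposition \ref{prop:invariance}. Let $Y'$ be the quotient of $\cE_\fin$ by the common kernel of the functionals $\eta\circ\theta(x)$, $x\in\cU$. As $\xi$ and $\eta$ are finite, $Y$ and $Y'$ are finite direct sums of duals of modules $V(\nu)$, and the quotient map $\zeta\mapsto[\zeta]$ is bounded. Fix invariant inner products on $Y$ and $Y'$. By \eqref{eq:halfbraiding},
\[
X_\la:V(\la)\ot Y\to Y'\ot V(\la),\qquad X_\la(e_l\ot\zeta)=\sum_k[\pi(u_{kl})\zeta]\ot e_k,
\]
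is an intertwiner. Since $\eta$ factors through $Y'$, it suffices to show that $\|X_\la\|\to0$.

The map $X_\la$ preserves weights, so it sends $v_\la\ot Y$ into $Y'\ot V(\la)_{\leq d}$, with $d$ independent of $\la$. By Lemma \ref{lem:cartan}, it is enough to show that $\pi(u_{w_n,v_{\la_n}})\zeta\to0$ whenever $\zeta\in Y$, $|\la_n^J|\to\infty$ and $w_n\in V(\la_n)_{\leq d}$ are unit vectors. Passing to a subsequence, we may assume that $\la_n^J/|\la_n^J|$ converges to some $H$. Then $\zeta\in\ker P_J=\ker P_H$ lies in the closed span of $\pi(\cI_H)\cE$, and the assertion follows from Proposition \ref{prop:contraction}.
\end{proof}

\section{A characterization of weakly almost periodic functions}\label{sec:wap}
Let $S$ be a union of components. We define $\cB_S$ as the $C^*$-algebra of all $m\in\ell^\infty$ such that
\begin{enumerate}[(i)]
\item $m(\la)=m'(\la)\ot1$ with respect to \eqref{eq:outer};
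\item $m'(\la)\in B(V(\la^S))$ only depends on $\la$ modulo $Q_{I\setminus S}$;
\item $\|m(\la)\|\to0$ as $|\la^S|\to\infty$.
\end{enumerate}
Thus $\cB_I=c_0$, and $\cB_\emptyset=\C[Z(K)]$ is the algebra of functions on $\Lambda/Q$. For $q<1$, let $\cC_S\subset C(K_q)$ be the closed span of the coefficients of the modules $V(\la)$ with $\la\in\Lambda_+\cap\fa_S$, so that $\cC_I=C(K_q)$ and $\cC_\emptyset=\C$. For $q=1$, let $\cC_S=C(K)$ for all $S$.

In a weakly almost periodic representation, the projections $P_J$ commute with each other by Lemma \ref{lem:projection}. Hence $\cE$ is the direct sum of the subrepresentations
\[
\cE^S=\bigcap_{J\subset S}\ker P_J\ \cap\bigcap_{J\not\subset S}\cE_J.
\]

\begin{lemma}\label{lem:coefficients}
If $\xi\in\cE^S$ and $\eta\in\cE^*$ is finite, then $x_{\xi,\eta}\in\cB_S\ot\cC_S$.
\end{lemma}

\begin{proof}
By density, we may assume that $\xi$ is finite. Then $\theta(\phi)\xi=\sum_k\phi(c_k)\xi_k$ for finitely many $c_k\in\cO$ and finite vectors $\xi_k\in\cE^S$. By Proposition \ref{prop:invariance}, we can take $c_k\in\cC_S$. It follows that $x_{\xi,\eta}=\sum_km_k\ot c_k$, where $m_k\in\ell^\infty=A^*$ is given by $a\mapsto\eta(\pi(a)\xi_k)$.

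The element $m_k$ satisfies (i) by the definition of $\cE_J$, and (iii) by Theorem \ref{thm:decay}. Let $J\not\subset S$, and let $\mu\in Q_J$ be dominant. By \eqref{eq:trivial}, $m_k$ acts on $V(\la)\ot V(\mu)$ as $m_k(\la)\ot1$. Restricting to $V(\la+\mu)$ gives $m_k'(\la+\mu)=m_k'(\la)$. Every element of $Q_{I\setminus S}$ is a difference of two sums of such weights $\mu$, so (ii) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Schur's lemma and \eqref{eq:trivial}, we have $\sU_{V(\la)}=1\ot z_\la$ on $V(\la)\ot\cE_I$, where $z_\la$ only depends on $\la$ modulo $Q$. So $\pi(A)|_{\cE_I}$ is finite-dimensional, and every finite vector of $\cE_I$ generates a finite-dimensional subrepresentation. If $q<1$ and $\Lambda=Q$, then $\cE_I$ consists of invariant vectors, by \eqref{eq:trivial} and Proposition \ref{prop:invariance}. Under either hypothesis, we get $\cE_I=0$, that is, $\cE=\cE^I$. The finite functionals separate points, so by reflexivity they are norm dense in $\cE^*$. The result follows from Lemma \ref{lem:coefficients}.
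\end{proof}

Theorem \ref{thm:B} is the case of simple $K$ in the following result.

\begin{theorem}\label{thm:general}
Let $K$ be a connected compact semisimple Lie group, and let $q\in(0,1]$. Then
\[
\WAP(D(K_q))=\bigoplus_S\cB_S\ot\cC_S,
\]
where $S$ runs over all unions of components of the Dynkin diagram.
\end{theorem}

\begin{proof}
Let $x\in\WAP(\D)$. The sequence $f_n\cdot x$ is relatively weakly compact and converges to $x$ in the weak$^*$-topology, so it converges weakly. Hence $x$ lies in the norm closure of $L^1(\D)\cdot x$, which implies that $f_n\cdot x\to x$ in norm. In the same way, $x\cdot f_n\to x$ in norm.

It follows that $\Pi(f)x=f\cdot x$ defines a representation on $\cE=\WAP(\D)$. It is weakly almost periodic, because $\pi(a)x=\lim_n(a\ot\psi_n)\cdot x$. Evaluation at $f_n$ is a finite functional on $\cE$, and the coefficient associated with $x$ and this functional is $x\cdot f_n$. By Lemma \ref{lem:coefficients}, we get $\cE^S\subset\cB_S\ot\cC_S$. This proves one inclusion.

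For the other inclusion, suppose first that $K$ is simple. Then $\cB_I\ot\cC_I=C_0(\D)$ is the closure of the coefficients of the regular representation. Next, let $t\in Z(K)$, and let $c=1$ if $q<1$ and $c\in\cO$ if $q=1$. Then $\Delta_\D(t\ot c)=t\ot c_{(2)}\ot t\ot c_{(1)}$, so $t\ot c$ is a coefficient of a finite-dimensional unitary representation. Thus both summands are densely spanned by coefficients of unitary representations, and they lie in $\WAP(\D)$.

If $K$ is simply connected, then $\D$ is the direct product of the doubles of the simple factors, and $\cB_S\ot\cC_S$ is a tensor product of algebras of the two kinds just considered. The inclusion follows by taking outer tensor products of unitary representations.

In general, let $\widetilde K$ be the universal cover of $K$, and let $\Phi:L^\infty(\widetilde K_q)\to L^\infty(K_q)$ be the conditional expectation given by averaging over the kernel of $\widetilde K\to K$. Restriction to $\Lambda_+$ in the first leg and $\Phi$ in the second define a normal contraction $L^\infty(D(\widetilde K_q))\to L^\infty(\D)$. Its preadjoint $a\ot\phi\mapsto a\ot(\phi\circ\Phi)$ is multiplicative by \eqref{eq:product}, since $\Phi$ is an $\cO$-bimodule map that intertwines the comultiplications. The contraction therefore preserves weak almost periodicity. Every elementary tensor in $\cB_S\ot\cC_S$ is the image of such a tensor for $\widetilde K$, obtained by extending the first leg by zero. This proves the inclusion.

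To see that the sum is direct, suppose that $\sum_Sx_S=0$ with $x_S\in\cB_S\ot\cC_S$, and let $S$ be minimal with $x_S\neq0$. Choose $\la$ with $x_S(\la)\neq0$. Along the sequence $\la+2n\rho^{I\setminus S}$, the norm of $x_S$ is constant, while all other terms tend to $0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\omega\in\WAP(\widehat{K_q})$ be central. On each tensor product of two modules, $\hat\Delta(\omega)$ is an intertwiner, so $\hat\Delta(\omega)_{13}$ commutes with $W_{12}W_{32}$. Hence
\[
\Delta_\D(\omega\ot1)=W_{32}\hat\Delta(\omega)_{13}W_{32}^*=W_{12}^*\hat\Delta(\omega)_{13}W_{12}.
\]
For $f\in L^1(\D)$, put $a_f=f(\,\cdot\ot1)\in A$. Then $f\cdot(\omega\ot1)=W^*((a_f\cdot\omega)\ot1)W$, and therefore $\omega\ot1\in\WAP(\D)$. Applying Theorem \ref{thm:B} and slicing with the Haar state, we obtain $\omega\in c_0+\C[Z(K)]$. This is the required statement, as $t\in Z(K)$ acts on $V(\la)$ by $t^\la$.

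Conversely, $c_c$ and $Z(K)$ are contained in $C(K_q)^*\subset\WAP(\widehat{K_q})$, and the latter space is closed in $\ell^\infty$.
\end{proof}

\begin{remark}\label{rem:twist}
For simply connected $K$, Neshveyev and Yamashita \cite{NY} constructed twists $K_q^\tau$ of $K_q$. These include $\mathrm{SU}_{-q}(2)$ and quantum groups realizing the Kazhdan-Wenzl categories. By \cite[Section 2.2]{NY}, the dual of $K_q^\tau$ is $\ell^\infty$ with the comultiplication $\Omega\hat\Delta(\cdot)\Omega^*$, where $\Omega$ is a $\mathbb T$-valued function of two weights that is $Q$-periodic in the second variable. Thus $\Omega$ is a finite sum of elementary tensors. For $y\in\ell^\infty\,\bar\ot\,\ell^\infty$, weak compactness of $a\mapsto(\mathrm{id}\ot a)(y)$ is preserved when $y$ is multiplied by an elementary tensor. So the duals of $K_q$ and $K_q^\tau$ have the same weakly almost periodic elements, and Theorem \ref{thm:A} holds for $K_q^\tau$ as well.
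\end{remark}

\section{Free orthogonal quantum groups}\label{sec:free}
Let $N\geq3$, and let $F\in\mathrm{GL}(N,\C)$ satisfy $F\overline F=\pm1$. The irreducible representations $V_n$ of $O_F^+$ are the ranges of the Jones-Wenzl projections $j_n$ on $(\C^N)^{\ot n}$, and $V_n\ot V_m\cong\bigoplus_{k=0}^{\min(n,m)}V_{n+m-2k}$ (see \cite[Section 2.5]{NT}). For $O_N^+$, the next estimate is \cite[Proposition 3.1]{BC}, which builds on Vergnioux's work on rapid decay \cite{Vergnioux}. The same proof works for general $F$.

\begin{lemma}\label{lem:RD}
There are $C>0$ and $r<1$ such that for all unit vectors $v\in V_n$ and $w\in V_m$, the component of $v\ot w$ in $V_{n+m-2k}$ has squared norm at most $Cr^k$.
\end{lemma}

\begin{proof}
The eigenvalues of $F^*F$ are symmetric under inversion. As $N\geq3$, we have $\|F\|^2+\|F\|^{-2}<\Tr(F^*F)$. Writing $\Tr(F^*F)=q+q^{-1}$ with $0<q<1$, we get $r:=q\|F\|^2<1$.

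Let $t_k\in(\C^N)^{\ot2k}$ consist of $k$ nested copies of the invariant vector $\sum_ie_i\ot Fe_i$, and put $l=n+m-2k$. The intertwiner $X=(j_n\ot j_m)(1\ot t_k\ot1):V_l\to V_n\ot V_m$ is a multiple of an isometry. The evaluation of the theta net in the Temperley-Lieb category \cite{KL} gives
\[
\|X\|^2=\frac{[k]_q!\,[n-k]_q!\,[m-k]_q!\,[l+k+1]_q!}{[n]_q!\,[m]_q!\,[l+1]_q!}.
\]
Since $[n]_q!$ is comparable to $q^{-n(n-1)/2}(1-q^2)^{-n}$, uniformly in $n$, it follows that $\|X\|^2\geq C^{-1}q^{-k}$.

View $v$ and $w$ as Hilbert-Schmidt operators. Then $(1\ot t_k^*\ot1)(v\ot w)$ is their product with an operator of norm $\|F\|^k$ in between. So $\|X^*(v\ot w)\|\leq\|F\|^k$, and the squared norm in question is $\|X^*(v\ot w)\|^2/\|X\|^2\leq Cr^k$.
\end{proof}

The use of lacunary sets to produce weakly almost periodic functions goes back to Rudin \cite{Rudin}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
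If $N=2$, then $O_F^+\cong\mathrm{SU}_q(2)$ for some $q$ with $0<|q|\leq1$, and we apply Theorem \ref{thm:A} and Remark \ref{rem:twist}.

Let $N\geq3$, and let $\omega$ be the indicator function of $\{4^l\mid l\geq1\}$. It has no limit along the even integers, so it suffices to show that it is weakly almost periodic. For $a\in\ell^1(\widehat{O_F^+})$, let $a_n$ be its component in the predual of $B(V_n)$. By Lemma \ref{lem:RD} and the singular value decomposition,
\begin{equation}\label{eq:domination}
|\omega(ab)|\leq C\sum_{k\geq0}r^k\sum_{n,m}\|a_n\|\,\|b_m\|\,\omega(n+m-2k).
\end{equation}

Let $(a^i)$ and $(b^j)$ be bounded sequences for which both iterated limits of $\omega(a^ib^j)$ exist. After passing to subsequences, they converge componentwise to elements $a,b\in\ell^1(\widehat{O_F^+})$. From now on, we take limits along a free ultrafilter. Subtracting $a$ and $b$ does not change the difference of the two iterated limits, so we may assume that $a=b=0$.

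Fix $k$, and put
\[
y_n=\lim_j\sum_m\|b^j_m\|\,\omega(n+m-2k).
\]
For distinct $n$, the sets $\{m\mid\omega(n+m-2k)=1\}$ have finite pairwise intersections. Since $b_m^j\to0$ for each $m$, it follows that $\sum_ny_n\leq\sup_j\|b^j\|$. As $(a^i)$ is bounded and tends to $0$ componentwise, we get $\lim_i\sum_n\|a^i_n\|y_n=0$. The series over $k$ in \eqref{eq:domination} converges uniformly in $i$ and $j$, so $\lim_i\lim_j\omega(a^ib^j)=0$. The right-hand side of \eqref{eq:domination} is symmetric in $a$ and $b$, and hence the other iterated limit vanishes too.
\end{proof}

\end{document}
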